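\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\env}{\operatorname{Env}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-intro}{Theorem}
\newtheorem{prop-intro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title[Subgroup separability and permutation stability]{On subgroup separability and permutation stability of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

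\begin{document}

\begin{abstract}
We construct a two-generated solvable group that is not permutation stable, although all its finitely generated subgroups are closed in the profinite topology. This answers a question of Becker, Lubotzky and Thom. The group is a central extension of the lamplighter group. It is Hilbert--Schmidt stable, and all its atomic invariant random subgroups are co-sofic. The obstruction to permutation stability is a hereditarily minimal uniformly recurrent subgroup, and the construction is partly motivated by the work of Francoeur and Le Boudec on the profinite closures of such objects.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, and let $\sub(G)$ be the compact space of its subgroups, on which $G$ acts by conjugation. For $H \in \sub(G)$ we write $\cl(H)$ for the intersection of the finite index subgroups containing $H$. This is the closure of $H$ in the profinite topology, and we call $H$ closed if $\cl(H)=H$. The group $G$ is LERF, or subgroup separable, if its finitely generated subgroups are all closed. Equivalently, the finite index subgroups are dense in $\sub(G)$.

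This density property has a measured counterpart. An invariant random subgroup (IRS) is a $G$-invariant probability measure on $\sub(G)$. It is co-sofic if it is a weak-$*$ limit of IRSs concentrated on finite index subgroups. Co-soficity is related to the following notion. Equip $\mathrm{Sym}(n)$ with the normalized Hamming distance $d_n$. The group $G$ is permutation stable if, whenever maps $f_n: G \to \mathrm{Sym}(n)$ satisfy $d_n(f_n(gh),f_n(g)f_n(h)) \to 0$ for all $g,h$, there are homomorphisms $\rho_n: G \to \mathrm{Sym}(n)$ with $d_n(f_n(g),\rho_n(g)) \to 0$ for all $g$. Becker--Lubotzky--Thom proved that a finitely generated amenable group is permutation stable if and only if all its IRSs are co-sofic \cite{BLT}. They asked whether every finitely generated amenable LERF group is permutation stable \cite[Question 8.6]{BLT}. The question is taken up in the introduction of \cite{LL1}.

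Stability has been established for the main examples of amenable LERF groups: polycyclic groups \cite{BLT}, standard wreath products of finitely generated abelian groups \cite{Alp,LL1}, and the Grigorchuk group \cite{GrW,Zhe}. See also \cite{LL2,Bra} for further families of stable amenable groups. In the other direction, it is shown in \cite{BLT} that Abels' group is residually finite and not stable. The reason is that it has a cyclic central subgroup that is not closed, which cannot happen in a LERF group. Free groups are LERF and have IRSs that are not co-sofic \cite{BCLV,BCV}, but that result does not produce an amenable example.

We show that the answer to the question is negative.

\begin{thm-intro} \label{thm-main}
There is a two-generated solvable LERF group that is not permutation stable. It is a central extension of the lamplighter group $\Z/2\Z \wr \Z$ by an elementary abelian $2$-group.
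\end{thm-intro}

An IRS concentrated on closed subgroups is always co-sofic (Lemma \ref{lem-closed-cosofic}). So a proof of the theorem requires a recurrent family of subgroups that are not closed, and these cannot be finitely generated. Francoeur and Le Boudec found a general source of such families \cite{FLB}. A uniformly recurrent subgroup (URS) is a minimal subsystem $\H$ of $\sub(G)$. It is hereditarily minimal if it is minimal under every finite index subgroup of $G$. In that case a closed condition that holds along the orbit of a finite index subgroup holds on all of $\H$. They deduce that the members of $\H$ have the same closure as the normal subgroup $\env(\H)$ they generate, and hence that in a residually finite group any law passes from $\H$ to $\env(\H)$. In \cite{FLB} this circle of ideas is applied to $C^*$-simplicity. Here we use hereditary minimality in constructing an obstruction to approximation by finite actions.

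Our group has the following additional properties. They show that its instability is detected neither by subgroups with finitely many conjugates, as in \cite{BLT}, nor by characters.

\begin{thm-intro} \label{thm-more}
The group $G$ in Theorem \ref{thm-main} can be chosen such that:
\begin{enumerate}
\item \label{item-urs} $G$ has a hereditarily minimal URS carrying an IRS that is not co-sofic;
\item \label{item-atomic} every atomic IRS of $G$ is co-sofic;
\item \label{item-HS} $G$ is Hilbert--Schmidt stable.
\end{enumerate}
\end{thm-intro}

The first amenable group that is Hilbert--Schmidt stable and not permutation stable was found by Eckhardt--Shulman \cite{ES}.

Let us describe the construction. Fix an irrational number $\alpha$. Put $\xi(k)=1$ if $k\alpha \in [2/5,3/5]$ modulo $1$, and $\xi(k)=0$ otherwise. Consider the group $\bar G$ generated by involutions $a_i$ ($i \in \Z$), an element $t$ that shifts them, and a central involution $z$, with $[a_i,a_j] = z^{\xi(i-j)}$. For each $\theta$, the $a_i$ such that $\theta + i\alpha \in [0,2/5]$ modulo $1$ commute with one another. This yields a hereditarily minimal URS of abelian subgroups of $\bar G$ with non-abelian envelope. By the theorem of Francoeur and Le Boudec, $\bar G$ is not residually finite.

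We replace $\bar G$ by a central extension $G$, built from a sequence of periodic approximations of $\xi$. Hereditary minimality is then used in two ways. First, a commutation relation cannot hold along a finite index subgroup of $\langle t \rangle$ unless it holds everywhere. This will force every finitely generated subgroup of $G$ to meet the centre in a subgroup that is finite or of finite index, and will imply that $G$ is LERF. Second, it allows us to choose the periods so that a similar obstruction holds in $G$, in the following uniform form.

\begin{prop-intro} \label{prop-intro}
Let $C$ be the centre of $G$, and let $K$ be a finite index subgroup of $G$ that does not contain $C$. Then there is $k \geq 1$ such that, for every $i$, at most one of $a_i, a_{i+k}, a_{i+2k}$ belongs to $KC$.
\end{prop-intro}

So a finite index subgroup that does not contain $C$ contains, modulo $C$, at most one third of the $a_i$. The members of our URS contain two fifths of them, and Theorem \ref{thm-main} follows.

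Central extensions of wreath products of this kind go back to P.~Hall \cite{Hall}, and assembling a group from a sequence of approximations goes back to B.H.~Neumann \cite{Neu}. The use of a linear inequality to separate an IRS from the co-sofic ones is in the spirit of the subgroup tests of \cite{BCLV}. We do not address the question of Becker--Lubotzky--Thom for finitely presented groups.

\section{Preliminaries}

\subsection{URSs and IRSs}

The topology on $\sub(G)$ is induced from $\{0,1\}^G$. A \textbf{URS} is a non-empty closed $G$-invariant subset $\H \subseteq \sub(G)$ in which all orbits are dense \cite{GW}. Its \textbf{envelope} $\env(\H)$ is the subgroup generated by the members of $\H$.

An IRS is \textbf{atomic} if it is concentrated on a countable set. It is then a countable convex combination of uniform measures on finite conjugacy classes of subgroups. The co-sofic IRSs form a closed convex set.

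\begin{thm}[\cite{BLT}] \label{thm-BLT}
A finitely generated amenable group is permutation stable if and only if each of its IRSs is co-sofic.
\end{thm}

\subsection{Profinite closures}

The preimage of a closed subgroup under a homomorphism is closed. The LERF property passes to subgroups and to finite index overgroups \cite[Lemma 1.1]{Sco}. The next lemma is well known, compare \cite[\S 8]{BLT}.

\begin{lem} \label{lem-closed-cosofic}
An IRS $\mu$ of a finitely generated group $G$ that is concentrated on closed subgroups is co-sofic.
\end{lem}

\begin{proof}
Take a decreasing sequence $(M_j)$ of finite index normal subgroups such that every finite index subgroup contains some $M_j$. The maps $H \mapsto HM_j$ are Borel and equivariant, and they converge pointwise to $\cl$. So the images of $\mu$ under these maps converge to $\mu$.
\end{proof}

\begin{defi}
A compact $G$-space is \textbf{hereditarily minimal} if it is minimal under each finite index subgroup of $G$.
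\end{defi}

\begin{prop}[{\cite[Proposition 4.11 and Theorem 4.12]{FLB}}] \label{prop-FLB}
Let $\H$ be a hereditarily minimal URS of $G$, and let $H \in \H$. Then $\cl(H) = \cl(\env(\H))$. If $G$ is residually finite, every law satisfied by $H$ is satisfied by $\env(\H)$.
\end{prop}

\subsection{Hereditarily minimal sequences}

Let $S$ be the shift on $\F_2^\Z$, given by $(S\eta)(k) = \eta(k+1)$. We call a sequence hereditarily minimal if its orbit closure is a hereditarily minimal $\Z$-space. Write $V = \F_2[X^{\pm 1}]$, and $\bar f(X) = f(X^{-1})$ for $f \in V$. The next lemma is an analogue of Proposition \ref{prop-FLB} for a linear relation.

\begin{lem} \label{lem-no-relation}
Let $\eta \in \F_2^\Z$ be hereditarily minimal and not periodic. For every non-zero $g = \sum g_d X^d \in V$ and every $m \geq 1$, there is $l \in m\Z$ such that $\sum_d g_d \, \eta(l+d) = 1$.
\end{lem}

\begin{proof}
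Suppose not. Then the closed set $\{ \eta' : \sum g_d \, \eta'(d) = 0 \}$ contains the $S^m$-orbit of $\eta$. By hereditary minimality it contains the whole orbit closure of $\eta$. So $\sum g_d \, \eta(l+d) = 0$ for all $l \in \Z$. The solutions of this recurrence form a finite shift-invariant set, so $\eta$ is periodic, a contradiction.
\end{proof}

Our examples are codings of rotations of $\T = \mathbb{R}/\Z$. Let $\alpha$ be irrational, and let $J \subset \T$ be a closed arc of length in $(0,1)$. Let $D_J$ be the set of $\theta \in \T$ such that $\theta + \Z\alpha$ avoids the endpoints of $J$. Its complement is countable. For $\theta \in D_J$, let $\eta_\theta(k) = 1_J(\theta + k\alpha)$, and let $\Omega_J$ be the closure of $\{\eta_\theta : \theta \in D_J\}$. Since $S\eta_\theta = \eta_{\theta+\alpha}$, the set $\Omega_J$ is shift-invariant.

\begin{lem} \label{lem-rotation}
$\Omega_J$ is hereditarily minimal, and no $\eta_\theta$ is periodic.
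\end{lem}

\begin{proof}
Fix $m \geq 1$ and a non-empty cylinder $O$ of $\Omega_J$. There is $\theta \in D_J$ with $\eta_\theta \in O$, and hence an open arc $I$ around $\theta$ such that $\eta_{\theta'} \in O$ for all $\theta' \in I \cap D_J$. Finitely many of the arcs $I - jm\alpha$ cover $\T$. The corresponding clopen sets $S^{-jm}O$ cover a dense subset of $\Omega_J$, so they cover $\Omega_J$. Thus every $S^m$-orbit meets $O$. The second assertion holds because $\theta + m\Z\alpha$ meets both $J$ and its complement.
\end{proof}

\section{Central extensions of the lamplighter group}

\subsection{The groups $G_\Xi$}

Let $\E$ be the compact group of sequences $\chi \in \F_2^\Z$ such that $\chi(0)=0$ and $\chi(-k) = \chi(k)$ for all $k$. Each $\chi \in \E$ defines an alternating bilinear form $\beta_\chi$ on $V$ by $\beta_\chi(X^i,X^j) = \chi(i-j)$. It is invariant under multiplication by $X$, and
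\begin{equation} \label{eq-form}
\beta_\chi(X^l f, f') = \sum_d g_d \, \chi(l+d), \qquad \text{where } g = f \overline{f'}.
\end{equation}

Let $\Xi$ be a closed subgroup of $\E$, and let $C$ be the $\F_2$-vector space of continuous homomorphisms $\Xi \to \F_2$. By Pontryagin duality we identify $\Xi$ with $\mathrm{Hom}(C,\F_2)$. Let $c_k \in C$ be the evaluation at $k$, so that $\chi(c_k) = \chi(k)$. The $c_k$ separate the points of $\Xi$, so they span $C$.

Let $b: V \times V \to C$ be the bilinear map with $b(X^i,X^j) = c_{i-j}$ if $i>j$, and $b(X^i,X^j) = 0$ otherwise. The set $N = V \times C$ is a group for the product
\[ (f,c)(f',c') = (f+f', \, c+c'+b(f,f')), \]
and $(f,c) \mapsto (Xf,c)$ is an automorphism of $N$.

\begin{defi}
We denote by $G_\Xi = N \rtimes \langle t \rangle$ the corresponding semidirect product with $\Z$. We put $a_i = (X^i,0) \in N$ and $a = a_0$.
\end{defi}

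In this section $G = G_\Xi$. The $a_i$ are involutions, $ta_it^{-1} = a_{i+1}$ and $[a_i,a_j] = c_{i-j}$. So $G$ is generated by $a$ and $t$. The group $N$ is nilpotent of exponent dividing $4$, hence locally finite. It is closed because $G/N \cong \Z$. The subgroup $C$ is central, and $G/C$ is the lamplighter group $L = V \rtimes \Z$. Since $L$ has trivial centre, $C$ is the centre of $G$.

We refer to the first coordinate of $u \in N$ as its image in $V$. If $u,u' \in N$ have images $f,f'$, then $[u,u'] = b(f,f')+b(f',f)$, so
\begin{equation} \label{eq-comm}
\chi([u,u']) = \beta_\chi(f,f') \quad \text{for all } \chi \in \Xi.
\end{equation}
Conjugation by an element of $Nt^r$ acts on $V = N/C$ as multiplication by $X^r$.

\subsection{Periodic sequences}

The following is a special case of \cite{Alp}. We include the short proof.

\begin{lem} \label{lem-lamplighter}
$L$ is LERF.
\end{lem}

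\begin{proof}
The quotients $V/(X^q-1) \rtimes \Z/q\Z$ show that $L$ is residually finite, so finite subgroups are closed. An infinite finitely generated subgroup $H$ projects onto $r\Z$ for some $r \geq 1$. Then $H \cap V$ is a submodule of $V$ over $A = \F_2[X^{\pm r}]$. The ring $A$ is a principal ideal domain whose proper quotients are finite, and $V/(H \cap V)$ is a finitely generated $A$-module. So $H \cap V$ is an intersection of $A$-submodules $W$ of finite index in $V$. Each $HW$ is a finite index subgroup of $L$ that meets $V$ in $W$, and the intersection of these subgroups is $H$.
\end{proof}

\begin{prop} \label{prop-periodic}
Let $\Xi'$ be a subgroup of $\Xi$ consisting of $q$-periodic sequences, and let $C' \leq C$ be its annihilator. Then:
\begin{enumerate}
\item \label{item-finite-quot} $G/C'$ has a finite quotient $F$ in which $C/C'$ embeds;
\item \label{item-lerf-quot} $G/C'$ is LERF;
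\item \label{item-closed-quot} every subgroup of $G$ that contains $C'$ and is not contained in $N$ is closed.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Xi'$ is finite, so $C/C'$ is finite. In $G/C'$ we have $c_{k+q} = c_k$ for all $k$, and $c_q$ is trivial. Hence the elements $d_i = a_ia_{i+q}$ are central involutions of $N/C'$, permuted by $t$. They generate a normal subgroup $D$ of $G/C'$. Their images $X^i(1+X^q)$ in $V$ are linearly independent, so $D$ meets $C/C'$ trivially. These images span a finite index subspace, so $D$ has finite index in $N/C'$. Modulo $D$ we have $a_{i+q} = a_i$, so $t^q$ is central. Dividing also by $\langle t^q \rangle$ gives the group $F$ of (\ref{item-finite-quot}).

It follows that $G/C'$ embeds in $L \times F$, and (\ref{item-lerf-quot}) follows from Lemma \ref{lem-lamplighter}.

Let $H$ be as in (\ref{item-closed-quot}). Choose $h \in H \cap Nt^r$, with $r \geq 1$, that generates $H/(H \cap N)$. The image of $H \cap N$ in $V$ is an $\F_2[X^{\pm r}]$-submodule, and it is finitely generated since $V$ is Noetherian over this ring. Lifts of its generators, together with $h$, generate $H$ modulo $H \cap C$. As $(H \cap C)/C'$ is finite, $H/C'$ is finitely generated. So $H$ is closed by (\ref{item-lerf-quot}).
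\end{proof}

\section{The group associated to a hereditarily minimal sequence} \label{sec-construction}

In this section we fix a sequence $\xi \in \E$ that is hereditarily minimal and not periodic.

\subsection{Periodic approximations}

\begin{lem} \label{lem-choice}
There are positive integers $(k_n)_{n \geq 1}$ such that, with $q_0 = 1$ and $q_n = 3k_n$, the following hold for all $n \geq 1$:
\begin{enumerate}[label=(\roman*)]
\item \label{item-k} $k_n$ is a multiple of $nq_{n-1}$, and $\xi(k_n) = 1$;
\item \label{item-l} for every non-zero $f \in \F_2[X]$ of degree at most $n$, there is $l \in q_{n-1}\Z$ with $|l| + n \leq k_n$ and $\beta_\xi(X^lf,f) = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $q_{n-1}$ has been chosen. For each of the finitely many $f$ in \ref{item-l}, Lemma \ref{lem-no-relation} and (\ref{eq-form}), with $g = f\bar f$, give $l_f \in q_{n-1}\Z$ such that $\beta_\xi(X^{l_f}f,f) = 1$. Let $m$ be a multiple of $nq_{n-1}$ larger than all the $|l_f|+n$. Lemma \ref{lem-no-relation} with $g=1$ gives $l \in m\Z$ such that $\xi(l) = 1$. Then $l \neq 0$, and we take $k_n = |l|$.
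\end{proof}

Let $I_n = \Z \cap [-q_n/2,q_n/2]$. For $n \geq 1$, let $\psi_n$ be the $q_n$-periodic sequence that agrees with $\xi$ on $I_n$. Because $\xi$ is even, $\psi_n$ is well defined and belongs to $\E$.

\begin{defi} \label{defi-G}
Let $\Xi_n$ be the span of $\psi_1,\ldots,\psi_n$, with $\Xi_0 = \{0\}$. Let $\Xi$ be the closure of $\bigcup_n \Xi_n$ in $\E$. From now on $G = G_\Xi$, and $C_n \leq C$ is the annihilator of $\Xi_n$.
\end{defi}

Since $\psi_n \to \xi$, we have $\xi \in \Xi$. The elements of $\Xi_n$ are $q_n$-periodic, so Proposition \ref{prop-periodic} applies to $C_n$.

For $j \geq n \geq 1$ the sequence $\psi_j$ agrees with $\psi_n$ on $I_n$. Therefore every $\chi \in \Xi$ agrees on $I_n$ with some element $\chi^{(n)}$ of $\Xi_n$, which is unique by periodicity. We have $\chi^{(n)} \to \chi$.

\begin{lem} \label{lem-rigidity}
For every non-zero $f \in V$ and every $m \geq 1$, there is $n_0$ with the following property. If $\chi \in \Xi$ satisfies $\beta_\chi(X^lf,f) = 0$ for all $l \in m\Z$, then $\chi \in \Xi_{n_0}$.
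\end{lem}

\begin{proof}
After multiplying by a monomial we may assume that $f \in \F_2[X]$. Let $n_0 = \max(m,\deg f)$, and let $n > n_0$. Then $m$ divides $q_{n-1}$. Write $\chi^{(n)} = \varepsilon \psi_n + \chi'$ with $\varepsilon \in \F_2$ and $\chi' \in \Xi_{n-1}$, and let $l$ be given by Lemma \ref{lem-choice}\ref{item-l}. By (\ref{eq-form}), $\beta_\chi(X^lf,f)$ depends only on the restriction of $\chi$ to $I_n$. So
\[ 0 = \beta_\chi(X^lf,f) = \varepsilon \, \beta_\xi(X^lf,f) + \beta_{\chi'}(X^lf,f). \]
The sequence $\chi'$ is $q_{n-1}$-periodic and $q_{n-1}$ divides $l$, so the last term equals $\beta_{\chi'}(f,f) = 0$. Hence $\varepsilon = 0$. Thus $\chi^{(n)} \in \Xi_{n-1}$, and $\chi^{(n)} = \chi^{(n-1)}$ by uniqueness. This holds for all $n > n_0$, so $\chi = \chi^{(n_0)}$.
\end{proof}

\begin{lem} \label{lem-triangle}
If $\chi \in \Xi_n \setminus \Xi_{n-1}$, then $\chi(k_n) = \chi(2k_n) = 1$.
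\end{lem}

\begin{proof}
We have $\chi = \psi_n + \chi'$ with $\chi' \in \Xi_{n-1}$, and $\chi'$ vanishes on $q_{n-1}\Z$, which contains $k_n$. Since $q_n = 3k_n$, we have $\psi_n(2k_n) = \psi_n(-k_n) = \psi_n(k_n) = \xi(k_n) = 1$.
\end{proof}

\subsection{Closed subgroups}

\begin{prop} \label{prop-closed}
Let $H$ be a subgroup of $G$ such that $H \cap N \not\leq C$, and suppose that $H$ is normalized by an element of $G \setminus N$. Then $H$ contains $C_n$ for some $n$, and $H$ is closed.
\end{prop}

\begin{proof}
Let $u \in H \cap N$ have image $f \neq 0$ in $V$, and let $h \in Nt^m$ normalize $H$, with $m \geq 1$. The commutators $[h^juh^{-j},u]$, $j \in \Z$, belong to $H \cap C$. By (\ref{eq-comm}), every $\chi \in \Xi$ that vanishes on $H \cap C$ satisfies $\beta_\chi(X^lf,f) = 0$ for all $l \in m\Z$. By Lemma \ref{lem-rigidity}, the annihilator of $H \cap C$ is contained in some $\Xi_n$. Hence $C_n \leq H$.

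If $H \not\leq N$, then $H$ is closed by Proposition \ref{prop-periodic}(\ref{item-closed-quot}). If $H \leq N$, the same statement shows that $H\langle h \rangle$ is closed, and so is $H = H\langle h \rangle \cap N$.
\end{proof}

\begin{thm} \label{thm-LERF}
The group $G$ is LERF.
\end{thm}

\begin{proof}
Let $H$ be a finitely generated subgroup. If $H \not\leq N$ and $H \cap N \not\leq C$, then $H$ is closed by Proposition \ref{prop-closed}. If $H \leq N$, then $H$ is finite. If $H \cap N \leq C$, then $H$ is central-by-cyclic, hence abelian, and its torsion subgroup is finite. So we may assume that $H \cap C$ is finite.

By Lemma \ref{lem-lamplighter} we have $\cl(H) \leq HC$. It is therefore enough to show that no $c \in C \setminus H$ belongs to $\cl(H)$. The set of $\chi \in \Xi$ that vanish on $H \cap C$ and satisfy $\chi(c) = 1$ is non-empty, and it is open because $H \cap C$ is finite. So it contains an element $\chi$ of some $\Xi_n$. This $\chi$ vanishes on $HC_n \cap C = (H \cap C)C_n$, and hence $c \notin HC_n$. Since $HC_n$ is closed by Proposition \ref{prop-periodic}(\ref{item-lerf-quot}), we conclude that $c \notin \cl(H)$.
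\end{proof}

\section{An IRS that is not co-sofic}

\subsection{Finite index subgroups}

We keep the setting of Section \ref{sec-construction}. We first prove Proposition \ref{prop-intro}, in the following form.

\begin{prop} \label{prop-third}
Let $K$ be a finite index subgroup of $G$ that does not contain $C$. There is $k \geq 1$ such that, for every conjugate $K'$ of $K$ and every $i \in \Z$, at most one of $a_i,a_{i+k},a_{i+2k}$ belongs to $K'C$.
\end{prop}

\begin{proof}
Choose a non-zero $\chi \in \Xi$ that vanishes on $K \cap C$. Since $K$ has finite index, Proposition \ref{prop-closed} applies to it, so $\chi \in \bigcup_n \Xi_n$. By Lemma \ref{lem-triangle} there is $k \geq 1$ with $\chi(k) = \chi(2k) = 1$. Hence neither $c_k$ nor $c_{2k}$ belongs to $K \cap C = K' \cap C$. If two of the three elements were in $K'C$, then their commutator, which is $c_k$ or $c_{2k}$, would be in $K'$.
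\end{proof}

Fix $z \in C$ such that $\xi(z) = 1$, and consider the clopen subsets of $\sub(G)$
\[ U = \{ H : z \notin H \}, \qquad W = \{ H \in U : a \in H \text{ or } az \in H \}. \]

\begin{prop} \label{prop-inequality}
Every co-sofic IRS $\nu$ of $G$ satisfies $3\nu(W) \leq \nu(U)$.
\end{prop}

\begin{proof}
The inequality is preserved by convex combinations and weak-$*$ limits. So we may assume that $\nu$ is the uniform measure on the conjugacy class of a finite index subgroup $K$. If $z \in K$, both sides vanish because $z$ is central. Otherwise $\nu(U) = 1$. Let $k$ be given by Proposition \ref{prop-third}. The translates of $W$ by $1$, $t^k$ and $t^{2k}$ have the same measure, and no conjugate of $K$ lies in two of them. So $\nu(W) \leq 1/3$.
\end{proof}

\subsection{A hereditarily minimal URS}

We now choose $\xi$. Fix an irrational number $\alpha$, and let
\[ \xi(k) = 1_{[2/5,\,3/5]}(k\alpha). \]
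Then $\xi \in \E$. The set $\Z\alpha$ avoids the endpoints of the arc, so by Lemma \ref{lem-rotation} the sequence $\xi$ is hereditarily minimal and not periodic. Let $G$ be the group of Definition \ref{defi-G}. We view $\xi$ as a homomorphism $C \to \F_2$, and put $\bar G = G/\ker \xi$. In $\bar G$ we have $[a_i,a_j] = z^{\xi(i-j)}$.

Let $\Omega = \Omega_{[0,2/5]}$, and regard its elements as subsets of $\Z$. If $\theta+i\alpha$ and $\theta+j\alpha$ both lie in $[0,2/5]$, then $(i-j)\alpha \in (-2/5,2/5)$ in $\T$, the endpoints being excluded by irrationality. Passing to limits we obtain
\begin{equation} \label{eq-independent}
\xi(i-j) = 0 \quad \text{for all } \omega \in \Omega \text{ and } i,j \in \omega.
\end{equation}
For $(\omega,s) \in \Omega \times \F_2^\Z$, define
\[ H(\omega,s) = \langle \, \ker \xi, \ a_iz^{s(i)} \ (i \in \omega) \, \rangle \leq N. \]
By (\ref{eq-independent}), the elements $a_iz^{s(i)}$, $i \in \omega$, are commuting involutions in $\bar G$. So the image of $H(\omega,s)$ in $\bar G$ consists exactly of the products $\prod_{i \in E} a_iz^{s(i)}$, where $E \subseteq \omega$ is finite. Such a product has image $\sum_{i \in E} X^i$ in $V$. It follows that $z \notin H(\omega,s)$. It also follows that whether a given element lies in $H(\omega,s)$ depends on finitely many coordinates of $(\omega,s)$, so the map $(\omega,s) \mapsto H(\omega,s)$ is continuous. Let $\H \subseteq \sub(G)$ be its image.

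Define $\tau: V \to \F_2^\Z$ by $\tau(f)(i) = \beta_\xi(f,X^i)$. Since $\tau(Xf) = S^{-1}\tau(f)$, we obtain an action of $G$ on $\Omega \times \F_2^\Z$ by setting
\[ t \cdot (\omega,s) = (S^{-1}\omega,S^{-1}s), \qquad u \cdot (\omega,s) = (\omega, s + \tau(f)), \]
where $u \in N$ has image $f$ in $V$. We have $ta_it^{-1} = a_{i+1}$, and $ua_iu^{-1} = a_iz^{\tau(f)(i)}$ in $\bar G$ by (\ref{eq-comm}). So the map $(\omega,s) \mapsto H(\omega,s)$ is $G$-equivariant.

\begin{prop} \label{prop-URS}
The following hold:
\begin{enumerate}
\item \label{item-hm} $\H$ is a hereditarily minimal URS of $G$, and $\cl(H) = N$ for every $H \in \H$;
\item \label{item-mu} there is an IRS $\mu$ supported on $\H$ such that $\mu(U) = 1$ and $\mu(W) = 2/5$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a finite index normal subgroup of $G$. The image of $M \cap N$ in $V$ is a non-zero ideal $pV$. We claim that $\tau(pV)$ is dense in $\F_2^\Z$. If not, it is annihilated by a non-zero continuous linear form, so there is a non-zero $f \in V$ with $\beta_\xi(X^lp,f) = 0$ for all $l$. By (\ref{eq-form}) this contradicts Lemma \ref{lem-no-relation} for $g = p\bar f$.

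Hence the $M$-orbit closure of $(\omega,s)$ contains $\{\omega\} \times \F_2^\Z$. As $M$ contains a non-trivial power of $t$, Lemma \ref{lem-rotation} shows that this orbit closure is all of $\Omega \times \F_2^\Z$. So this space is hereditarily minimal, and so is its factor $\H$. The envelope of $\H$ contains $\ker \xi$ and all the elements $a_i$ and $a_iz$, so it equals $N$. Since $N$ is closed, Proposition \ref{prop-FLB} completes the proof of (\ref{item-hm}).

For (\ref{item-mu}), equip $\Omega$ with the image of Lebesgue measure under $\theta \mapsto \eta_\theta$, and $\F_2^\Z$ with Haar measure. The product measure is $G$-invariant. Let $\mu$ be its image in $\H$. We have seen that $\H \subseteq U$. Moreover $H(\omega,s) \in W$ if and only if $0 \in \omega$, which has probability $2/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
The group $G$ is generated by $a$ and $t$, and is a central extension of $L$ by the elementary abelian $2$-group $C$. In particular it is solvable, hence amenable. It is LERF by Theorem \ref{thm-LERF}. The IRS $\mu$ of Proposition \ref{prop-URS} satisfies $3\mu(W) = 6/5 > \mu(U)$, so it is not co-sofic by Proposition \ref{prop-inequality}. By Theorem \ref{thm-BLT}, $G$ is not permutation stable.
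\end{proof}

This also proves Theorem \ref{thm-more}(\ref{item-urs}).

\begin{rmq}
The construction gives continuum many isomorphism classes of groups. At each step of Lemma \ref{lem-choice} there are admissible values of $k_n$ with different $3$-adic valuations. So there are continuum many possibilities for the increasing sequence of $3$-adic valuations of the $q_n$. By Lemma \ref{lem-rigidity} with $f=1$, every periodic element of $\Xi$ lies in some $\Xi_n$. By Lemma \ref{lem-triangle}, the least period of an element of $\Xi_n \setminus \Xi_{n-1}$ divides $3k_n$ and does not divide $k_n$, so it has the same $3$-adic valuation as $q_n$. Hence the sequence of valuations is determined by $\Xi$, which is determined by the relations satisfied by $(a,t)$. Finally, a countable group has only countably many generating pairs.
\end{rmq}

\section{Atomic IRSs and characters}

In this section we prove the remaining assertions of Theorem \ref{thm-more}. They hold for every group $G$ as in Definition \ref{defi-G}.

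\subsection{Subgroups with finitely many conjugates}

\begin{prop} \label{prop-atomic}
A subgroup of $G$ with finitely many conjugates is either central or closed. Every atomic IRS of $G$ is co-sofic.
\end{prop}

\begin{proof}
Let $H \not\leq C$ have a normalizer of finite index. We claim that $H \cap N \not\leq C$. This is clear if $H \leq N$. Otherwise take $h \in H \cap Nt^r$ with $r \neq 0$, and take $v \in N$ that normalizes $H$ and has image $f \neq 0$ in $V$. Then $vhv^{-1}h^{-1} \in H \cap N$ has image $(1+X^r)f \neq 0$, which proves the claim. So $H$ is closed by Proposition \ref{prop-closed}, and the uniform measure on its conjugacy class is co-sofic by Lemma \ref{lem-closed-cosofic}.

If $H \leq C$, then $H$ is an increasing union of finite central subgroups $H_j$. These are closed, so each $\delta_{H_j}$ is co-sofic, and so is their limit $\delta_H$. The second assertion follows by convexity.
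\end{proof}

\subsection{Hilbert--Schmidt stability}

Hilbert--Schmidt stability is defined in the same way as permutation stability, using the unitary groups $\mathrm{U}(n)$ with the normalized Hilbert--Schmidt distance. A \textbf{trace} on a group is a normalized positive definite class function. We call it \textbf{approximable} if it is a pointwise limit of normalized traces of finite-dimensional unitary representations. Approximable traces form a closed convex set. Hadwin--Shulman proved that an amenable group is Hilbert--Schmidt stable if and only if all its traces are approximable, and that virtually abelian groups have this property \cite{HS}. The proof below uses the methods of \cite{LV,ES}.

\begin{prop} \label{prop-HS}
$G$ is Hilbert--Schmidt stable.
\end{prop}

\begin{proof}
By the Krein--Milman theorem it is enough to consider an extreme trace $\varphi$. Its GNS representation $\pi$ generates a finite factor, with trace $\mathrm{tr}$. So $\pi(c) = (-1)^{\chi(c)}$ on $C$, for some $\chi \in \Xi$. The radical $R$ of $\beta_\chi$ is an ideal of $V$. Let $Z$ be its preimage in $N$, a normal subgroup of $G$. If $u \in N \setminus Z$, then by (\ref{eq-comm}) there is $v \in N$ with $\pi(vuv^{-1}) = -\pi(u)$.  So $\varphi$ vanishes on $N \setminus Z$.

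\emph{Suppose that $R = 0$.} Let $g \in Nt^r$ with $r \neq 0$, and put $g_j = a_jga_j$. For $i \neq j$, the element $g_jg_i^{-1} \in N$ has image $(1+X^r)(X^i+X^j) \neq 0$. So the $\pi(g_j)$ are orthonormal with respect to $\mathrm{tr}$. They all have inner product $\varphi(g)$ with the identity, so $\varphi(g) = 0$ by Bessel's inequality. Thus $\varphi = \varphi_\chi$, where $\varphi_\chi$ denotes the function equal to $(-1)^\chi$ on $C$ and to $0$ elsewhere.

Since $\varphi_{\chi^{(n)}} \to \varphi_\chi$, it remains to see that $\varphi_{\chi'}$ is approximable for $\chi' \in \Xi_n$. By Proposition \ref{prop-periodic}(\ref{item-finite-quot}) and residual finiteness of $L$, there is a decreasing sequence of finite index normal subgroups $M_j$ with $M_j \cap C = C_n$ and $\bigcap_j M_jC = C$. Induce the character $(-1)^{\chi'}$ from the central subgroup $CM_j/M_j$ to $G/M_j$. The normalized traces of these representations converge to $\varphi_{\chi'}$.

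\emph{Suppose that $R \neq 0$.} Then $Z$ has finite index in $N$, and $Z/\ker \chi$ is abelian. Let $Y$ be the compact space of homomorphisms $Z \to S^1$ that extend $(-1)^\chi$. The group $N$ acts trivially on $Y$, and the dual group $\widehat{R}$ acts simply transitively on $Y$ by multiplication. As $R$ is a principal ideal, $(\widehat{R},t)$ is isomorphic to the full shift on $\F_2^\Z$, on which $t-1$ is surjective. Hence $t$ has a fixed point in $Y$, and $(Y,t)$ is isomorphic to the full shift too.

For a $t$-invariant probability measure $\rho$ on $Y$, let $\varphi_\rho$ be the trace on $G$ equal to $\int y \, d\rho(y)$ on $Z$ and to $0$ elsewhere. By Bochner's theorem, $\varphi$ agrees on $Z$ with some $\varphi_\rho$, and $\pi(Z)'' \cong L^\infty(Y,\rho)$. The measure $\rho$ is ergodic because $\pi$ generates a factor.

If $\rho$ has finite support, then the intersection $Z_0$ of the kernels of the elements of its support is normal in $G$ and has finite index in $N$. Any trace that agrees with $\varphi_\rho$ on $Z$ then factors through the virtually cyclic group $G/Z_0$, and hence is approximable.

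Otherwise $\rho$ has no atoms, and every $g \in G \setminus N$ acts essentially freely on $(Y,\rho)$. Up to a null set, $Y$ is then a countable disjoint union of Borel sets $B$ with $gB \cap B = \emptyset$. For each of them $\mathrm{tr}(\pi(g)1_B) = \mathrm{tr}(1_B\pi(g)1_B) = 0$, so $\varphi(g) = 0$. Thus $\varphi = \varphi_\rho$. The finitely supported invariant measures of the full shift are dense among all invariant measures \cite{Par}. So $\varphi$ is a limit of traces $\varphi_{\rho'}$ with $\rho'$ finitely supported, and these are approximable by the previous paragraph.
\end{proof}

Propositions \ref{prop-atomic} and \ref{prop-HS} complete the proof of Theorem \ref{thm-more}.

\end{document}
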